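\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\USp}{\mathsf{USp}}
\newcommand{\SF}{\mathsf{SF}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}

\title{Serre--Frobenius groups in dimension at most three\\ via slope vectors}
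\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The normalized Frobenius of an abelian variety over a finite field topologically generates a compact abelian Lie group, its Serre--Frobenius group. Arango-Pi\~neros, Bhamidipati and Sankar classified these groups in dimension $g\le 3$. We give a short proof of the classification from the Honda--Tate theorem and elementary Galois theory, with examples that can be checked by hand. The argument also recovers their theorem in prime dimension, and it corrects one entry of their list: no abelian threefold has group $\UU(1)^2\times C_{24}$.
\end{abstract}

\maketitle

\section{Introduction}

Take an elliptic curve over a finite field $\FF_q$ of characteristic $p$, with Frobenius eigenvalue $\alpha=u\sqrt q$. Two observations determine the closed subgroup of $\UU(1)$ generated by $u$. First, $u$ is a root of unity exactly when its $p$-adic valuations vanish. Second, the only possible conjugates of $u$ are $\pm u^{\pm1}$, so if $u$ is a root of unity then its order is small. We show that the same two observations, applied to monomials in the eigenvalues, settle dimensions two and three.

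\begin{defn}[\cite{ABS}]
Let $A/\FF_q$ be an abelian variety with Frobenius eigenvalues $\alpha_1,\ol\alpha_1,\dots,\alpha_g,\ol\alpha_g$, and put $u_j=\alpha_j/\sqrt q$. The \textsf{Serre--Frobenius group} $\SF(A)$ is the smallest closed subgroup of $\UU(1)^g$ containing $\bu=(u_1,\dots,u_g)$. We regard $\UU(1)^g$ as the diagonal torus of $\USp_{2g}(\CC)$. The \textsf{angle rank} $\delta$ is the rank of $U_A=\langle u_1,\dots,u_g\rangle\subset\CC^\times$, and the \textsf{angle torsion order} $m$ is the number of roots of unity in $U_A$.
\end{defn}

The next five theorems are those of Arango-Pi\~neros, Bhamidipati and Sankar \cite[Theorems 1.0.2--1.0.6]{ABS}, with the corrections listed in Remark~\ref{rmk:corr}. The first is formal, and the next three form the classification.

\begin{theorem}\label{thm:structure}
For every $A/\FF_q$ we have $\SF(A)\cong\UU(1)^\delta\times C_m$ and $\SF(A)^\circ=\SF(A\times_{\FF_q}\FF_{q^m})$.
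\end{theorem}

The possible values of $m$ are expressed through four sets:
\begin{align*}
M_0&=\{1,2,3,4,6\}, & M_2&=M_1\cup\{5,10,24\},\\
M_1&=M_0\cup\{8,12\}, & M_3&=M_2\cup\{15,20,30\}\cup\{7,9,14,18,28,36\}.
\end{align*}

\begin{theorem}[Elliptic curves]\label{thm:1}
An ordinary elliptic curve has Serre--Frobenius group $\UU(1)$. The groups of supersingular elliptic curves are exactly the $C_m$ with $m\in M_1$.
\end{theorem}

\begin{theorem}[Abelian surfaces]\label{thm:2}
The Serre--Frobenius group of an abelian surface over a finite field is described by Table~\ref{tab:2}, and every entry of that table occurs. In particular, the pairs $(\SF^\circ,m)$ that occur are exactly the following.
\[
\begin{array}{|c|c|c|c|}\hline
\SF^\circ & 1 & \UU(1) & \UU(1)^2\\ \hline
m & M_2 & M_1 & 1\\ \hline
\end{array}
\]
\end{theorem}

\begin{theorem}[Abelian threefolds]\label{thm:3}
The Serre--Frobenius group of an abelian threefold over a finite field is described by Table~\ref{tab:3}, and every entry of that table occurs. In particular, the pairs $(\SF^\circ,m)$ that occur are exactly the following.
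\[
\begin{array}{|c|c|c|c|c|}\hline
\SF^\circ & 1 & \UU(1) & \UU(1)^2 & \UU(1)^3\\ \hline
m & M_3 & M_2\cup\{7\} & M_1 & 1\\ \hline
\end{array}
\]
\end{theorem}

\begin{theorem}[Prime dimension]\label{thm:prime}
Let $A/\FF_q$ be simple and ordinary, of odd prime dimension $g$, and not absolutely simple. Then $\SF(A)\cong\UU(1)\times C_m$, and $A$ is isogenous over $\FF_{q^m}$ to a power of an elliptic curve. Either $m=g$, or $m=2g+1$ and this number is prime.
\end{theorem}

\begin{remark}\label{rmk:corr}
Tables~\ref{tab:2} and~\ref{tab:3} cover all the cases (``nodes'') S-A to S-G and X-A to X-J of \cite{ABS}. Three lists in that paper need to be changed.
\begin{enumerate}
\item The table in \cite[Theorem 1.0.5]{ABS} includes $\UU(1)^2\times C_{24}$. This group does not occur, by Lemma~\ref{lem:line}.
\item For non-simple ordinary threefolds with $\delta=1$, the values $m=8,12$ are missing from \cite[\S6.3]{ABS}. See Examples~\ref{ex:intro} and~\ref{ex:products}. This does not affect the overall list.
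\item For simple almost ordinary threefolds with $q$ not a square, the value $m=6$ allowed in \cite[\S6.4]{ABS} does not occur, again by Lemma~\ref{lem:line}.
\end{enumerate}
\end{remark}

\subsection{Application to distributions of Frobenius traces}
By Weyl's criterion, the powers of $\bu$ are equidistributed in $\SF(A)$. The normalized traces $x_r=\sum_j(u_j^r+\ol u_j^{\,r})$ are therefore distributed like the trace of a Haar-random element of $\SF(A)$ \cite[\S1.1]{ABS}. For this reason our tables record the form of $\bu$ as well as the isomorphism class of the group.

\begin{example}\label{ex:intro}
The polynomial $(T^2-4T+5)(T^4+8T^2+25)$ belongs to an ordinary threefold over $\FF_5$. Its roots are $\pi,\zeta_8\pi,-\zeta_8\pi$ and their complex conjugates, where $\pi=2+i$. So its group is $\UU(1)\times C_8$. Sorting $r$ modulo $8$, we find that the $x_r$ have distribution $\frac58\lambda_2+\frac14\lambda_{2\sqrt5}+\frac18\lambda_6$, where $\lambda_c$ is the arcsine law on $[-c,c]$.
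\end{example}

\subsection{Relation to other work}
The proof in \cite{ABS} treats seventeen cases, sorted by Newton polygon and isogeny decomposition. It relies on Zarhin's classification of neat varieties \cite{Z3}, on theorems about almost ordinary varieties \cite{LZ} and varieties of K3 type \cite{Z1}, on the splitting results of Howe and Zhu \cite{HZ}, on results of Poonen and Xing, and on the published lists of supersingular isogeny classes. Its examples come from the LMFDB. We use none of these inputs.

\subsubsection{Angle rank}
The computation of $\delta$ from $p$-adic valuations goes back to Serre \cite{Se}, and valuations are also used throughout \cite{LZ,Z3}. We take slope vectors, signed permutations and Lemma~\ref{lem:kron} from Dupuy, Kedlaya and Zureick-Brown \cite[\S\S2.2, 3.1]{DKZ}, who study absolutely simple varieties. Arango-Pi\~neros, Frengley and Vemulapalli \cite{AFV} develop this approach to find the angle ranks of surfaces and simple threefolds, by classifying the Galois groups that can act. Our shortcut is that for $g\le3$ the slope vectors are proportional to vectors with entries $0,\pm1$. The relations can then be read off from at most two of them, whether or not $A$ is simple, with no list of Galois groups.

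\subsubsection{Angle torsion}
We bound $m$ by comparing the Galois action on the lattice of relations with the action on roots of unity. Lemma~\ref{lem:line} extends the norm argument of \cite[\S6.4]{ABS}. Proposition~\ref{prop:diag} replaces the arguments based on \cite{HZ}; see \cite{No} for a recent extension of \cite{HZ} to higher dimension. The case division in Lemma~\ref{lem:ss} is Zhu's \cite{Zhu}, and the local step in Lemma~\ref{lem:simple} plays the role of \cite[\S5]{Z3}. The first simple threefolds with $\delta=2$ are due to Lenstra \cite[\S4]{Z2}.

\subsection{Outline}
Section~\ref{sec:groups} introduces the lattice of relations. Section~\ref{sec:prelim} contains the main arguments, and proves Theorem~\ref{thm:prime}. Sections~\ref{sec:1}, \ref{sec:2} and~\ref{sec:3} read off the tables in dimensions $1$, $2$ and $3$ and give examples for all entries.

\subsection{Notation}
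We write $P$ for the Frobenius polynomial of $A$, and $A_{(r)}$ for the base change of $A$ to $\FF_{q^r}$. We fix $\Qbar\subset\CC$ and put $\zeta_n=e^{2\pi i/n}$. The letter $v$ denotes a valuation of $\Qbar$ above $p$, scaled so that $v(q)=1$. The standard basis of $\ZZ^g$ is $e_1,\dots,e_g$. For $a\in\ZZ^g$ we put $\bu^a=\prod u_j^{a_j}$ and $|a|=\sum a_j$. To \textsf{relabel} is to permute the $u_j$ and invert some of them; this replaces $\SF(A)$ by a conjugate in $\USp_{2g}(\CC)$.

\section{Frobenius multiplicative groups}\label{sec:groups}

\subsection{Background on abelian varieties over finite fields}
We use the following form of the theorems of Weil, Tate and Honda \cite{Ho,Ta1,Ta2}.

\begin{theorem}[Honda--Tate]\label{thm:HT}
An abelian variety over $\FF_q$ is determined up to isogeny by its Frobenius polynomial. A monic $P\in\ZZ[T]$ is such a polynomial if and only if its complex roots have absolute value $\sqrt q$, its real roots have even multiplicity, and $\nu\cdot v(f(0))\in\ZZ$ for each monic irreducible factor $f\in\QQ_p[T]$ of $P$, where $\nu$ is the multiplicity of $f$.
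\end{theorem}

Thus a Galois-stable set of eigenvalues, taken with full multiplicities, comes from an isogeny factor. In particular, the eigenvalues of a simple variety are all conjugate.

The $2g$ numbers $v(\alpha_j),v(\ol\alpha_j)\in[0,1]$ are the \textsf{slopes}. As a multiset they are independent of $v$ and symmetric about $\frac12$. The \textsf{$p$-rank} is the multiplicity of the slope $0$. We call $A$ \textsf{ordinary} if all slopes are $0$ or $1$, and \textsf{supersingular} if all are $\frac12$. The $p$-adic condition in Theorem~\ref{thm:HT} is automatic when $q=p$, and also when all slopes are $0$ or $1$. So an ordinary $A$ is simple if and only if $P$ is irreducible.

By Theorem~\ref{thm:HT}, a slope times its multiplicity is an integer. Hence for $g\le3$ either all slopes lie in $\{0,\frac12,1\}$, or $g=3$ and the slopes are $\frac13,\frac23$, three times each. In the latter case $A$ is absolutely simple, since these slopes do not appear in smaller dimension.

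\subsection{The lattice of relations}
Put
\[
\Lambda=\{a\in\ZZ^g:\bu^a\text{ is a root of unity}\}.
\]
This is a saturated sublattice of rank $g-\delta$, unchanged by base extension. The map $a\mapsto\bu^a$ sends it onto the group of $m$-th roots of unity. In particular, $m=1$ when $\delta=g$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Pontryagin duality, the character group of $\SF(A)$ is $\ZZ^g/\{a:\bu^a=1\}\cong U_A\cong\ZZ^\delta\times C_m$, and $\SF(A)^\circ$ is the common kernel of the characters in $\Lambda$. Since $\Lambda=\{a:\bu^{ma}=1\}$, this kernel is $\SF(A_{(m)})$.
\end{proof}

The \textsf{slope vectors} of $A$ are the vectors $s_v=(v(u_1),\dots,v(u_g))$. Let $W\subset\QQ^g$ be their span.

\begin{lemma}\label{lem:kron}
We have $\Lambda=\ZZ^g\cap W^\perp$. Hence $\delta=\dim W$, and $\delta=0$ if and only if $A$ is supersingular.
\end{lemma}

\begin{proof}
Since $\alpha_j\ol\alpha_j=q$, the number $\bu^a$ is a unit at all finite places not above $p$. All its conjugates have absolute value $1$. By Kronecker's theorem, it is a root of unity if and only if $v(\bu^a)=a\cdot s_v$ vanishes for all $v$.
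\end{proof}

\subsection{The Galois action}
Each $\sigma\in\Gal(\Qbar/\QQ)$ permutes the $g$ pairs $\{\alpha_j,q/\alpha_j\}$, counted with multiplicity. So there is a signed permutation matrix $w$ such that
\begin{equation}\label{eq:gal}
\sigma(\bu^a)=\chi(\sigma)^{|a|}\,\bu^{wa}\quad\text{for all }a\in\ZZ^g,\qquad\text{where }\chi(\sigma)=\sigma(\sqrt q)/\sqrt q=\pm1.
\end{equation}
If $P$ has repeated roots, there are several such $w$. Let $G$ be the set of all $w$ that satisfy \eqref{eq:gal} for some $\sigma$. It is a group, and complex conjugation shows that $-1\in G$. It preserves $\Lambda$, and hence $W$. It permutes the coordinate axes transitively if and only if all eigenvalues are conjugate, which is the case when $A$ is simple.

\section{Preliminary Results}\label{sec:prelim}

\subsection{Relations in dimension at most three}
Let $g\le3$. All slope vectors have the same number $k$ of nonzero entries. This number is the $p$-rank, except that $k=3$ for slopes $\frac13,\frac23$. The nonzero entries are all $\pm\frac12$ or all $\pm\frac16$.

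\begin{prop}\label{prop:cube}
Suppose that $0<\delta<g\le3$. After relabelling, one of the following holds.
\begin{enumerate}
\item $\delta=1$, and $W$ is spanned by $e_1+\dots+e_k$.
\item $\delta=2$, $k\le2$, and $\Lambda=\ZZ(0,0,1)$.
\item $\delta=2$, $k=2$, and $\Lambda=\ZZ(1,1,1)$.
\item $\delta=2$, $k=3$, and $\Lambda=\ZZ(1,-1,0)$.
\end{enumerate}
\end{prop}

\begin{proof}
Rescale the slope vectors so that their entries are $0,\pm1$. If $\delta=1$, one of them spans $W$, which gives (1). If $\delta=2$, then $g=3$, two of them span $W$, and $\Lambda$ is generated by their primitive normal vector. If they have a common zero coordinate, we get (2). Otherwise, up to sign and relabelling, they are $(1,-1,0),(1,0,-1)$ or $(1,1,1),(1,1,-1)$. These give (3) and (4).
\end{proof}

\begin{remark}\label{rmk:geom}
When $k=g\le3$, the proposition shows that $\Lambda$ is generated by vectors $e_i\pm e_j$, and it contains no $e_i$. So $A_{(r)}$ has at least $\delta$ distinct pairs of eigenvalues, with equality if and only if $m\mid r$. This translates $\delta$ and $m$ into geometric terms.
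\begin{itemize}
\item If $A$ is ordinary, let $\prod B_i^{n_i}$ be its isogeny decomposition over $\ol\FF_q$. Then $\delta=\sum\dim B_i$, and $m$ is the degree of the smallest extension over which $A$ has such a decomposition, with absolutely simple $B_i$ and the same exponents.
\item For slopes $\frac13,\frac23$, we have $\delta=1$ if and only if the Frobenius polynomial of some $A_{(r)}$ is a cube. In that case $m$ is the least such $r$.
\end{itemize}
\end{remark}

\subsection{Stable lines of relations}

\begin{lemma}\label{lem:line}
Suppose that $G$ preserves the line through $a\in\Lambda$, and let $N$ be the order of $\bu^a$. If $q$ is a square or $|a|$ is even, then $N\in M_0$. Otherwise $N=4$, or $(p,N)=(2,8)$, or $(p,N)=(3,12)$. In particular, in any dimension, $\delta=g-1$ implies $m\in M_1$.
\end{lemma}

\begin{proof}
We have $wa=\pm a$ for all $w\in G$. By \eqref{eq:gal}, the algebraic integer $x=\bu^a+\bu^{-a}\in[-2,2]$ satisfies $\sigma(x)=\chi(\sigma)^{|a|}x$ for all $\sigma$. In the first case $x\in\{0,\pm1,\pm2\}$. In the second, $x\in\ZZ\sqrt p$, so $x=0$, or $x=\pm\sqrt p$ with $p\le3$.
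\end{proof}

\subsection{The diagonal circle and prime dimension}

\begin{prop}\label{prop:diag}
Suppose that $g$ is an odd prime and $W=\QQ(1,\dots,1)$.
\begin{enumerate}
\item If all eigenvalues are conjugate, then $m=1$, or $m=g$, or $m=2g+1$ is prime.
\item If they are not all conjugate and $g=3$, then $m\in M_1$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $G$ preserves $W$, we have $G=\{\pm1\}\times H$ with $H\subset S_g$. Also $\Lambda=\{a:|a|=0\}$, so \eqref{eq:gal} reads $\sigma(\bu^a)=\bu^{wa}$ on $\Lambda$. The action of $\sigma$ on the $m$-th roots of unity therefore depends only on $w$. This gives a surjective homomorphism
\[
n\colon G\to(\ZZ/m\ZZ)^\times,\qquad \bu^{wa}=(\bu^a)^{n(w)}\quad(a\in\Lambda).
\]

In case (2), $H$ is intransitive, so $\#H\le2$. Then $(\ZZ/m\ZZ)^\times$ is a quotient of $C_2\times C_2$, which means that $m\in M_1$.

In case (1), $H$ is transitive, so it contains a $g$-cycle $w$. The operator $1+w+\dots+w^{g-1}$ kills $\Lambda$, so
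\begin{equation}\label{eq:cyc}
1+n(w)+\dots+n(w)^{g-1}\equiv0\pmod m.
\end{equation}
In particular $m$ is odd. If $n(w)=1$, then $m\mid g$. Otherwise $n(w)$ has order $g$. Since $g^2\nmid\#H$, the normal subgroup $H\cap\ker n$ then has order prime to $g$. Its orbits have a common size dividing $g$, so it is trivial. Thus $H$ is abelian and transitive, and so has order $g$. Now $\varphi(m)$ is even, is divisible by $g$, and divides $\#G=2g$. Hence $\varphi(m)=2g$. As $m$ is odd and $4\nmid\varphi(m)$, it is a prime power. This leaves $m=2g+1$ prime, or $(g,m)=(3,9)$. The latter contradicts \eqref{eq:cyc}, because $x^2+x+1$ has no root modulo $9$.
\end{proof}

\begin{remark}\label{rmk:gen}
For $g=3$ the homomorphism $n$ also gives $\bu$. Put $u=u_1$ and $\zeta=u_2/u_1$. In case (1), applying $w=(123)$ gives $u_3/u_2=\zeta^{n(w)}$. So, after relabelling, $\bu=(u,\zeta u,\zeta^2u)$ if $m=3$, and $\bu=(u,\zeta u,\zeta^3u)$ if $m=7$. In case (2) with $m=8$ or $12$, we may take $H$ to be generated by $w=(23)$. Then $\bu=(u,\zeta u,\zeta^{n(w)}u)$ with $n(w)\neq\pm1$.
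\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Here $P$ is irreducible. Call two roots equivalent if their ratio is a root of unity. The Galois group permutes the classes transitively. Complex conjugation fixes no class, since $v(\alpha)\ne v(\ol\alpha)$. So the number of classes is even, and their common size divides $g$. If the size were $1$, every $A_{(r)}$ would have irreducible Frobenius polynomial, and $A$ would be absolutely simple. So we may relabel to make $\{\alpha_1,\dots,\alpha_g\}$ a class. Then $W=\QQ(1,\dots,1)$, $m>1$, and $\alpha_1^m=\dots=\alpha_g^m$. Hence $A_{(m)}$ is isogenous to a power of an ordinary elliptic curve, and Proposition~\ref{prop:diag} gives the values of $m$.
\end{proof}

\subsection{Supersingular Serre--Frobenius groups}\label{sec:ss}
Let $\alpha=\zeta\sqrt q$, with $\zeta$ a root of unity. Let $b(\alpha)$ be the number of distinct pairs $\{\alpha',\ol\alpha'\}$ with $\alpha'$ conjugate to $\alpha$. This is half the degree of $\alpha$, or the full degree if $\alpha$ is real. Let $m(\alpha)$ be the order of the group generated by all the $\alpha'/\sqrt q$.

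\begin{lemma}\label{lem:ss}
If $b(\alpha)\le3$, then $m(\alpha)$ appears in the following table. A subscript gives the only possible value of $p$.
\[
\begin{array}{|c|c|c|c|}\hline
 & b=1 & b=2 & b=3\\ \hline
q\text{ a square} & 1,\,2,\,3,\,4,\,6 & 5,\,8,\,10,\,12 & 7,\,9,\,14,\,18\\ \hline
q\text{ not a square} & 4,\ 8_2,\ 12_3 & 2,\,6,\,8,\,12,\ 10_5,\ 24_2 & 28_7,\ 36_3\\ \hline
\end{array}
\]
\end{lemma}

\begin{proof}
Write $m=m(\alpha)$, and let $d\le6$ be the degree of $\alpha$. If $q$ is a square, then $\zeta$ has order $m$ and $d=\varphi(m)$. This gives the first row.

Let $q$ be a non-square. Since $\sigma(\alpha)/\sqrt q=\chi(\sigma)\sigma(\zeta)$, the group in question is $\langle-1,\zeta\rangle$. So $m$ is even, and after changing the sign of $\alpha$ if necessary, $\zeta$ has order $m$. The field $\QQ(\alpha)$ has degree $1$ or $2$ over $\QQ(\alpha^2)=\QQ(\zeta_{m/2})$. If this degree is $2$, then $d=2\varphi(m/2)$, which gives the entries without subscript.

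If it is $1$, then $d=\varphi(m/2)$ and $\QQ(\zeta_m)=\QQ(\zeta_{m/2},\sqrt p)$. So the conductor of $\QQ(\sqrt p)$ divides $m$.
\begin{itemize}
\item If $p\equiv1\bmod4$, the conductor is $p$, and it divides $m/2$. Then $\QQ(\zeta_m)=\QQ(\zeta_{m/2})$, so $m$ is an odd multiple of $2p$.
\item Otherwise the conductor is $4p$. Then $\QQ(\zeta_m)\ne\QQ(\zeta_{m/2})$, so $4p\nmid m/2$, and $m$ is an odd multiple of $4p$.
\end{itemize}
The bound $\varphi(m/2)\le6$ now leaves the entries with subscripts.
\end{proof}

If $A$ is supersingular, then $m$ is the least common multiple of the $m(\alpha)$ over the conjugacy classes of eigenvalues, and the corresponding $b(\alpha)$ add up to at most $g$. The square of the minimal polynomial of $\alpha$ always satisfies the conditions of Theorem~\ref{thm:HT}. So the simple variety with eigenvalue $\alpha$ has dimension $b(\alpha)$ or $2b(\alpha)$.

\begin{example}\label{ex:ss}
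In the following cases that dimension is $b(\alpha)$.
\begin{enumerate}
\item Take $q=9$ and $\alpha=3\zeta_m$, with $m$ in the first row of the table. For $m\le2$ the polynomial is $(T\mp3)^2$. For the other $m$, the degree $[\QQ_3(\zeta_m):\QQ_3]$ is even, because $3\mid m$ or $3$ has even order modulo $m$.
\item Take $q=p$ and $\alpha$ as below.
\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
\alpha & 1+i & \zeta_3\sqrt{-3} & \sqrt2 & \zeta_3(1+i) & \zeta_7\sqrt{-7} & \zeta_9\sqrt{-3}\\ \hline
(q,b,m) & (2,1,8) & (3,1,12) & (2,2,2) & (2,2,24) & (7,3,28) & (3,3,36)\\ \hline
\end{array}
\]
\end{enumerate}
\end{example}

Finally, multiplying any variety $B$ by a supersingular variety $C$ only adjoins roots of unity to $U_B$. Hence
\begin{equation}\label{eq:prod}
\delta_{B\times C}=\delta_B,\qquad m_{B\times C}=\lcm(m_B,m_C).
\end{equation}

\section{Elliptic Curves}\label{sec:1}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
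By Lemma~\ref{lem:kron}, an ordinary curve has $\delta=1$ and a supersingular curve has $\delta=0$. In the latter case $m\in M_1$ by Lemma~\ref{lem:line}. Example~\ref{ex:ss} realizes each $m\in M_1$ over one of $\FF_2$, $\FF_3$, $\FF_9$. Over every $\FF_q$ there is an ordinary curve $E_q$ with polynomial $T^2-T+q$.
\end{proof}

\section{Abelian Surfaces}\label{sec:2}

In Tables~\ref{tab:2} and~\ref{tab:3}, the symbols $u,u',u''$ denote multiplicatively independent elements of $\UU(1)$. The symbols $\zeta,\zeta',\zeta''$ denote roots of unity, and those in a given row generate a group of order $m$. The generator $\bu$ is given up to relabelling. A dash marks an impossible case, and the last column gives the corresponding nodes of \cite{ABS}.

\begin{table}[H]
\caption{Serre--Frobenius groups of abelian surfaces.}\label{tab:2}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|}\hline
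Slopes & $\delta$ & Generator & $m$, simple & $m$, non-simple & Nodes\\ \hline
ordinary & 2 & $(u,u')$ & $1$ & $1$ & S-A, S-B\\
 & 1 & $(u,\zeta u)$ & $2,3,4,6$ & $M_0$ & S-A, S-C\\ \hline
$p$-rank 1 & 2 & $(u,u')$ & $1$ & -- & S-D\\
 & 1 & $(u,\zeta)$ & -- & $M_1$ & S-E\\ \hline
supersingular & 0 & $(\zeta,\zeta')$ & $M_2\setminus\{1\}$ & $M_1$ & S-F, S-G\\ \hline
\end{tabular}
\end{table}

The next two subsections prove Theorem~\ref{thm:2}.

\subsection{Classification}
Let $S$ be a surface. If $\delta=2$, then $m=1$ and $S$ has no supersingular factor. So $S$ is simple if its $p$-rank is $1$.

If $\delta=1$, we apply Proposition~\ref{prop:cube} and Lemma~\ref{lem:line}. For $k=2$ we get $\Lambda=\ZZ(1,-1)$ and $m\in M_0$. Here $m=1$ forces a repeated root, so it is excluded for simple $S$. For $k=1$ we get $\Lambda=\ZZ(0,1)$ and $m\in M_1$. Here $G$ preserves an axis, so $S$ is not simple.

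If $\delta=0$, we apply Lemma~\ref{lem:ss}. For simple $S$ it gives $m\in M_2$. The value $m=1$ is excluded, since it would mean $P=(T-\sqrt q)^4$, which belongs to the square of an elliptic curve. For non-simple $S$, the number $m$ is a least common multiple of entries with $b=1$ for a single $q$, so $m\in M_1$.

\subsection{Examples}
We use two constructions, here and in the next section.

(I) Let $R\in\ZZ[x]$ be monic and irreducible of degree $g$, with all roots in $(-2\sqrt q,2\sqrt q)$. Then $P=T^gR(T+q/T)$ has non-real roots of absolute value $\sqrt q$, and it is irreducible. If $q=p$ or $p\nmid R(0)$, it belongs to a simple variety. Since $P\equiv T^gR(T)\bmod p$, the $p$-rank is the number of nonzero roots of $R$ modulo $p$, with multiplicity.

(II) Let $\pi$ be a Frobenius eigenvalue generating an imaginary quadratic field $K$, with $v(\pi)\neq\frac12$, and let $\eta$ be a root of unity. Every positive power of $\pi$ generates $K$, so $\QQ(\eta\pi)=K(\eta)$. The conjugates of $\eta\pi$ over $K$ are the $\eta'\pi$, with $\eta'$ conjugate to $\eta$ over $K$. We often take $\pi_0=(1+\sqrt{-7})/2$, an ordinary eigenvalue for $q=2$.

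\begin{example}[Angle rank two]\label{ex:S2}
For any $q$, the polynomial $R=x^2-x-1$ gives a simple ordinary surface $S_q$. If it had $\delta=1$, then $G$ would consist of permutation matrices and their negatives, and $(\alpha_1-\ol\alpha_1)(\alpha_2-\ol\alpha_2)$ would be rational. But its square is $R(2\sqrt q)R(-2\sqrt q)=(4q-1)^2-4q$, which lies strictly between $(4q-2)^2$ and $(4q-1)^2$. So $\delta=2$.

The polynomials $x^2-x-4$ for $q=2$ and $x^2-x-3$ for $q=3$ give simple surfaces $S'_2,S'_3$ of $p$-rank $1$, so they have $\delta=2$. So does the base change $S'_9$ of $S_3'$ to $\FF_9$. Finally, a product of two ordinary curves with different quadratic fields has $\delta=2$, by Remark~\ref{rmk:geom}.
\end{example}

\begin{example}[Angle rank one]\label{ex:S1}
By (II), the eigenvalues $i\pi_0$ and $\zeta_3\pi_0$ over $\FF_2$, and $\zeta_8(1+\sqrt{-2})$ over $\FF_3$, give simple ordinary surfaces with $m=2,3,4$. For $m=6$, take $q=2$ and $R=x^2-3x+1$. The eigenvalues are then $\zeta_{12}^{\pm1}(\sqrt3\pm\sqrt{-5})/2$.

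For $m\in M_0$, choose $\pi$ of norm $13$ in a ring $\ZZ[i]$ or $\ZZ[\zeta_3]$ containing $\zeta_m$. Then $\pi$ and $\zeta_m\pi$ give two ordinary curves over $\FF_{13}$, whose product has torsion order $m$. For $p$-rank $1$, multiply the supersingular curves of Section~\ref{sec:1} by $E_q$.
\end{example}

\begin{example}[Supersingular surfaces]
Example~\ref{ex:ss} gives simple surfaces with $m=2,5,8,10,12,24$. For $m=3,4,6$, take $q=169$ and $\alpha=13\zeta_m$. The minimal polynomial of $\alpha$ splits over $\QQ_{13}$, so the simple variety with this eigenvalue is a surface. Squares of supersingular curves give the non-simple entries.
\end{example}

\section{Abelian Threefolds}\label{sec:3}

We now prove Theorem~\ref{thm:3}. Let $X$ be a threefold.

\begin{table}[H]
\caption{Serre--Frobenius groups of abelian threefolds. Remark~\ref{rmk:gen} refines the generator $(u,\zeta u,\zeta'u)$.}\label{tab:3}
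\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|}\hline
Slopes & $\delta$ & Generator & $m$, simple & $m$, non-simple & Nodes\\ \hline
ordinary & 3 & $(u,u',u'')$ & $1$ & $1$ & X-A, X-C\\
 & 2 & $(u,\zeta u,u')$ & -- & $M_0$ & X-C\\
 & 1 & $(u,\zeta u,\zeta'u)$ & $3,7$ & $M_1$ & X-B, X-C\\ \hline
$p$-rank 2 & 3 & $(u,u',u'')$ & $1$ & $1$ & X-D, X-E\\
 & 2 & $(u,u',\zeta/(uu'))$ & $M_1$ & -- & X-D\\
 & 2 & $(u,u',\zeta)$ & -- & $M_1$ & X-E\\
 & 1 & $(u,\zeta u,\zeta')$ & -- & $M_1\cup\{24\}$ & X-E\\ \hline
$p$-rank 1 & 3 & $(u,u',u'')$ & $1$ & -- & X-F\\
 & 2 & $(u,u',\zeta)$ & -- & $M_1$ & X-G\\
 & 1 & $(u,\zeta,\zeta')$ & -- & $M_2$ & X-G\\ \hline
$\frac13,\frac23$ & 3 & $(u,u',u'')$ & $1$ & -- & X-H\\
 & 1 & $(u,\zeta u,\zeta'u)$ & $1,3,7$ & -- & X-H\\ \hline
supersingular & 0 & $(\zeta,\zeta',\zeta'')$ & $7,9,14,18,28,36$ & $M_2\cup\{15,20,30\}$ & X-I, X-J\\ \hline
\end{tabular}
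\end{table}

\subsection{Angle rank three}
Here $m=1$. A non-simple threefold of $p$-rank $1$ has a factor of $p$-rank $0$ and dimension at most $2$. That factor is supersingular, so such a threefold has $\delta<3$.

\subsection{Angle rank two}
Cases (2), (3) and (4) of Proposition~\ref{prop:cube} give the three generators in the table. Lemma~\ref{lem:line} gives $m\in M_1$, and $m\in M_0$ in case (4). In cases (2) and (4), $G$ preserves the third axis, so $X$ is not simple. In particular, $X$ is ordinary in case (4). It remains to treat case (3).

\begin{lemma}\label{lem:simple}
If $\Lambda=\ZZ(1,1,1)$, then $X$ is absolutely simple.
\end{lemma}

\begin{proof}
The six eigenvalues are distinct, since $\Lambda$ contains no nonzero vector $e_i\pm e_j$. Let $s_v=\frac12(e_i-e_j)$ be a slope vector, and let $l$ be the third index. Then $\alpha_l$ and $\ol\alpha_l$ are the only roots with $v=\frac12$. By Theorem~\ref{thm:HT} they are conjugate over $\QQ_p$, so some $\sigma$ preserving $v$ exchanges them. Its matrix $w$ preserves $\Lambda$ and sends $e_l$ to $-e_l$, so $-w$ is a permutation matrix. Hence $\sigma(\alpha_i)$ is $\ol\alpha_i$ or $\ol\alpha_j$. Since $v(\alpha_i)\ne v(\ol\alpha_i)$, it is $\ol\alpha_j$.

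As $\dim W=2$, at least two sets $\{i,j\}$ arise in this way. So all six eigenvalues are conjugate, and $X$ is simple. The same argument applies to every $X_{(r)}$.
\end{proof}

\subsection{Angle rank one}
By Proposition~\ref{prop:cube}, $W$ is spanned by $e_1+\dots+e_k$.

If $k=1$, then $u_2$ and $u_3$ are roots of unity. So $X$ is isogenous to the product of an ordinary curve and a supersingular surface, and $m\in M_2$.

If $k=2$, then $\Lambda$ has basis $e_1-e_2$, $e_3$. The group $G$ preserves the line through $e_1+e_2$, and hence the lines through both basis vectors. So $X$ is not simple. By Lemma~\ref{lem:line}, $m$ is the least common multiple of an element of $M_0$ and an element of $M_1$. Thus $m\mid24$, that is, $m\in M_1\cup\{24\}$.

If $k=3$, we apply Proposition~\ref{prop:diag}. For simple $X$ it gives $m\in\{1,3,7\}$. If $X$ is also ordinary, then $P$ is irreducible and $m\ne1$. For non-simple $X$, either the eigenvalues are not all conjugate and $m\in M_1$, or they are all eigenvalues of one elliptic factor and $m=1$.

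\subsection{Supersingular threefolds}
By \S\ref{sec:ss}, $X$ is simple if and only if it has an eigenvalue with $b=3$. Lemma~\ref{lem:ss} then gives the six values in the table. Otherwise $m$ is a least common multiple of entries with $b=1$ and at most one entry with $b=2$, for a single $q$. All these entries divide $24$, apart from $5$ and $10$. The entries $5$ and $10$ can be combined with just one further entry, which lies in $M_0$. So $m\mid24$ or $m\in\{5,10,15,20,30\}$, as claimed.

\subsection{Examples}
We finish by realizing every entry of Table~\ref{tab:3}. The list of groups in Theorem~\ref{thm:3} needs only the first two examples.

\begin{example}[Products and supersingular threefolds]\label{ex:products}
Example~\ref{ex:ss} gives the simple supersingular entries. Products of its curves and surfaces over $\FF_9$ give the non-simple ones; for instance $15,20,24,30$ come from the pairs $(5,3),(5,4),(8,3),(5,6)$.

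For the other rows with a supersingular factor we use \eqref{eq:prod}. Multiply the supersingular curves over $\FF_2,\FF_3,\FF_9$ by $S_q$, $S_q'$ or $E_q^2$, and multiply the supersingular surfaces by $E_q$. The only value still missing is $m=24$ in $p$-rank $2$. It comes from the eigenvalues $\zeta_3\pi_0,\ \zeta_3^2\pi_0,\ 1+i$ over $\FF_2$.

For $m\in M_0$, take the product surface over $\FF_{13}$ with eigenvalues $\pi,\zeta_m\pi$ from Example~\ref{ex:S1}. Multiplying by $E_{13}$, whose field is $\QQ(\sqrt{-51})$, gives $\delta=2$. Multiplying by the curve with eigenvalue $\pi$ gives $\delta=1$. For $\delta=1$ and $m=8,12$, take $\pi=2+i$ over $\FF_5$ and the eigenvalues $\pi,\zeta_m\pi,\zeta_m^5\pi$, using (II).

Finally, $S_2\times E_2$ has $\delta=3$ by Remark~\ref{rmk:geom}. The product $S'_2\times E_2$ has $p$-rank $2$ and no supersingular factor, so it has $\delta=3$ by the classification just proved.
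\end{example}

\begin{example}[Simple threefolds of angle rank one]
By (II), $\zeta_7\pi_0$ gives a simple ordinary threefold over $\FF_2$ with $m=7$. Over $\FF_8$, the numbers $2\pi_0$ and $2\zeta_7\pi_0$ have slopes $\frac13,\frac23$. They have degrees $2$ and $6$ over $\QQ$, and degrees $1$ and $3$ over $\QQ_2$. By Theorem~\ref{thm:HT} they give simple threefolds, with $m=1$ and $m=7$.

Over $\FF_2$, the polynomials $T^6-2T^3+8$ and $T^6-T^3+8$ give $m=3$. The first has slopes $\frac13,\frac23$. The second is ordinary. It is simple because $\alpha^3$ generates $\QQ(\sqrt{-31})$ for each root $\alpha$, while ordinary curves over $\FF_2$ have eigenvalues in $\QQ(\sqrt{-7})$.
\end{example}

\begin{example}[Simple threefolds of angle rank two]
Given $m\in M_1$, choose $q$, $K$ and $t$ as follows.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
m & 1,2 & 4 & 3,6 & 8 & 12\\ \hline
q & 9 & 9 & 9 & 8 & 27\\ \hline
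K & \QQ(i) & \QQ(i) & \QQ(\zeta_3) & \QQ(i) & \QQ(\zeta_3)\\ \hline
t & i & 1 & 1 & 1 & 1\\ \hline
\end{array}
\]
In each case $\beta=\zeta_m\sqrt q$ is an integer of $K$, there is just one prime of $K$ above $p$, and $t^6\ne\zeta_m^2$. Put
\[
f(T)=T^3-tT^2+\ol t\beta T-q\beta.
\]
Its roots have valuations $0,\frac12,1$. With $T=z\sqrt q$ and $c=t/\sqrt q$, the equation $f=0$ becomes $z^2(z-c)=\zeta_m(1-\ol cz)$. The identity $|z-c|^2-|1-\ol cz|^2=(|z|^2-1)(1-|c|^2)$ forces $|z|=1$. The product of the three solutions is $\zeta_m$.

A root of $f$ in $K$ would be an integer of norm $q$, and so would equal $\epsilon\beta$ for a root of unity $\epsilon\in K$. Then
\[
\beta(\epsilon^3-\zeta_m^{-2})=\epsilon(t\epsilon-\ol t).
\]
The right side has absolute value at most $2$. The left side is $\beta$ times an integer of $K$, so it is zero or has absolute value at least $\sqrt q>2$. So both sides vanish, and $t^6=\zeta_m^2$, a contradiction.

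Thus $f$ is irreducible over $K$. As $f\ne\ol f$, the polynomial $P=f\ol f$ is irreducible over $\QQ$, and each root generates a field containing $K$. All factors of $P$ over $\QQ_p$ therefore have even degree. By Theorem~\ref{thm:HT}, $P$ belongs to a simple threefold of $p$-rank $2$ with $u_1u_2u_3=\zeta_m$. By the classification, $\Lambda=\ZZ(1,1,1)$, and the torsion order is $m$.
\end{example}

\begin{example}[Simple threefolds of angle rank three]
Apply (I) with $q=11$ and with $R$ one of
\[
x^3-25x+3,\qquad x^3-25x+33,\qquad x^3+3x^2-22x-33,\qquad x^3-22x+33.
\]
The signs at the integers show that each has three non-integral roots in $(-6,5)$, so each is irreducible. We get simple threefolds of $p$-ranks $3,2,1,0$. The last has slopes $\frac13,\frac23$, because its $R$ is Eisenstein at $11$. In all four cases $R\equiv x^3-x\bmod 3$, so
\[
P\equiv(T-1)(T+1)(T^2-T-1)(T^2+T-1)\pmod3,
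\]
with both quadratics irreducible. A Frobenius element at $3$ thus gives $\diag(1,-1,-1)\in G$, up to ordering. This matrix preserves no line $\QQ(\pm1,\pm1,\pm1)$. But for a simple threefold with $\delta=1$ or $2$, we showed that $W$ or $W^\perp$ is such a line. Hence $\delta=3$.
\end{example}

This completes the proof of Theorem~\ref{thm:3}.

\end{document}
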